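\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{qn}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cay}{\mathrm{Cay}}

\title{Special rewriting systems and Cayley digraphs without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In which groups can the word problem be solved just by deleting relators from a finite list? These are the groups presented by finite special weakly confluent rewriting systems or, equivalently, the groups with a Cayley digraph whose directed cycles have bounded length. For inverse-closed generating sets, Haring-Smith showed in 1983 that they are the free products of finite groups and free groups. Parkes, Shavrukov and Thomas showed in 2004 that general generating sets give more groups, and dealt with the groups that have an infinite cyclic central subgroup. No algebraic description has been available in general.

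We give such a description up to a free factor. A finitely generated group $G$ embeds in a group of this kind if and only if it is the fundamental group of a finite graph of finite groups with \emph{cyclic} edge groups. In that case the free product of $G$ with a free group of explicit rank is itself of this kind. The free factor cannot be omitted in general.
\end{abstract}

\section{Introduction}

To decide whether a word is trivial in a free group, one cancels until nothing more can be cancelled. It is natural to ask how far this most basic algorithm reaches. A \emph{finite special rewriting system} consists of a finite alphabet $X$ and a finite set $R$ of nonempty words over $X$. It presents the monoid with generators $X$ and relations $r=1$ for $r\in R$, and it rewrites a word by deleting a factor that belongs to $R$. The system is \emph{weakly confluent} (or \emph{$[\lambda]$-confluent}) if every word that represents the identity can be rewritten to the empty word. We write $\cS$ for the class of groups presented by such systems.

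Describing algebraically the groups presented by a given type of rewriting system is a long-standing programme, laid out by Madlener and Otto \cite{MO} in 1989. The classes closest to $\cS$ are all understood. Cochet \cite{Cochet} proved that finite special systems which are confluent on all words present exactly the free products of finitely many cyclic groups. In a \emph{monadic} system a factor may also be replaced by a single letter. Eisenberg and Piggott \cite{EP}, confirming a conjecture of Gilman, proved that finite confluent monadic systems present exactly the \emph{plain} groups, that is, the free products of finitely many finite groups and a free group of finite rank. Finite weakly confluent monadic systems present exactly the finitely generated virtually free groups, by work of Autebert, Boasson and S\'enizergues \cite{ABS} together with \cite{MS,Dunwoody}. The fourth combination, special and weakly confluent, has been studied from the algorithmic side (see \cite{OZ,MNOZ}), but has had no such description.

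The question is really one about cycles. A group lies in $\cS$ exactly when it has a Cayley digraph, with respect to a finite set of monoid generators, whose directed cycles have bounded length. In the terminology of \cite{PT,PST}, it has a finite \emph{irreducible word problem}. If the generating set must be closed under inverses, then a theorem of Haring-Smith \cite{HS} from 1983 says that we get precisely the plain groups. In 2004, Parkes, Shavrukov and Thomas \cite{PST} showed that $\cS$ is strictly larger. They proved that a group with an infinite cyclic central subgroup lies in $\cS$ if and only if it is isomorphic to $\Z\times C_n$ for some $n$. As far as we know, theirs is the strongest result on the problem to date.

Every finitely generated virtually free group is the fundamental group of a finite graph of finite groups, and the plain groups are those for which the edge groups can be taken to be trivial. We show that the corresponding condition for $\cS$ is that the edge groups are cyclic.

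\begin{theorem}\label{thm:necessary}
Let $G$ be a finitely generated subgroup of a group in $\cS$. Then $G$ is virtually free, and in every reduced decomposition of $G$ as a finite graph of finite groups, all edge groups are cyclic.
\end{theorem}

After adding a free factor, there is no other obstruction. Here $\Z^{*k}$ denotes the free group of rank $k$.

\begin{theorem}\label{thm:sufficient}
Let $G$ be the fundamental group of a finite graph of finite groups whose edge groups are cyclic. Then $G*\Z^{*k}\in\cS$ whenever $k$ is at least the sum of the orders of the edge groups.
\end{theorem}

The two theorems and their proofs give the following classification.

\begin{cor}\label{cor:main}
The following are equivalent for a finitely generated group $G$.
\begin{enumerate}
\item[(i)] $G$ is a subgroup of a group in $\cS$.
\item[(ii)] $G*\Z^{*k}\in\cS$ for all sufficiently large $k$.
\item[(iii)] $G$ acts freely, with finitely many orbits, on a locally finite strongly connected digraph whose directed cycles have bounded length.
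\item[(iv)] $G$ is the fundamental group of a finite graph of finite groups with cyclic edge groups.
\item[(v)] $G$ is virtually free, and every non-cyclic finite subgroup of $G$ has finite normaliser and lies in exactly one maximal finite subgroup.
\end{enumerate}
\end{cor}

For example, $\mathrm{GL}_2(\Z)$ is an amalgam of dihedral groups of orders $8$ and $12$ over $C_2\times C_2$, so it embeds in no group in $\cS$. In contrast, we will see that its subgroup $\mathrm{SL}_2(\Z)$ of index two lies in $\cS$.

The free factor in Theorem~\ref{thm:sufficient} is needed. The non-abelian group $C_3\rtimes\Z$ is not in $\cS$ by \cite{PST}, while our construction shows that $(C_3\rtimes\Z)*\Z$ is. In particular, $\cS$ is closed neither under free factors nor under finitely generated subgroups. We do not determine the least rank $k$ that works for a given group. So we describe the finitely generated subgroups and the free factors of groups in $\cS$ completely, but we do not decide for each of them whether it lies in $\cS$ itself.

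Haring-Smith's theorem can be proved by decomposing a Cayley graph into its blocks, because an infinite locally finite $2$-connected graph has arbitrarily long cycles. This approach is not available for digraphs. The group $\Z\times C_n$ has a Cayley digraph with no long directed cycle, although any two sufficiently distant parts of it are joined by $n$ disjoint paths in each direction. The reason is that two long paths running in opposite directions always collide. Our main task is to show that a non-cyclic group of symmetries always lets two such paths pass each other.

\medskip
\textbf{Notation.} Digraphs may be infinite, and may have loops and parallel arcs. Paths and cycles in digraphs are finite and directed, and $d(u,v)$ is the length of a shortest path from $u$ to $v$. The \emph{circumference} is the supremum of the lengths of the cycles. For a path $Q$, we write $Q[u,v]$ for its subpath from $u$ to $v$, and $D-Q$ for the digraph obtained from $D$ by deleting the vertices of $Q$. If $X$ is a finite set of letters generating $G$ as a monoid, then $\Cay(G,X)$ has vertex set $G$ and an arc from $g$ to $gx$ for all $g\in G$ and $x\in X$. A \emph{$G$-digraph} is a locally finite, strongly connected digraph on which $G$ acts by automorphisms, freely on vertices and with finitely many vertex orbits.

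We use standard Bass--Serre theory \cite{Serre}. Actions on trees have no inversions, and $G_t$, $G_e$ are the stabilisers of a vertex $t$ and an edge $e$. A graph of groups is \emph{reduced} if the group of each edge that is not a loop is a proper subgroup of the groups at both its ends. A finitely generated group is virtually free if and only if it is the fundamental group of a finite graph of finite groups \cite{KPS}, and by contracting edges this graph can be made reduced.

\section{Finding long cycles from non-cyclic edge groups}\label{sec:necessary}

This section contains the proof of Theorem~\ref{thm:necessary}, which runs as follows.

In Section~\ref{subs:cyclegraph} we pass from rewriting systems to $G$-digraphs, and use the intersection graph of the cycles to show that $G$ acts on a tree with finite stabilisers. Suppose that some edge of this tree has a non-cyclic stabiliser. We take a long path $Q$ in the digraph and look for a way back that avoids $Q$. In Section~\ref{subs:deleting} we show that if $F$ is a minimal non-cyclic group and $Q$ meets each $F$-orbit at most once, then some vertex of $D-Q$ reaches, and is reached from, a definite proportion of \emph{every} $F$-orbit (Lemma~\ref{lem:key}). In Section~\ref{subs:closing} we choose $Q$ so that this applies to each edge of a long path in the tree. The groups at two consecutive edges lie in a common finite group, so by counting we can link the two vertices that they provide. This gives the way back, and hence a long cycle.

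\subsection{Rewriting systems and the cycle graph}\label{subs:cyclegraph}

The first lemma is known (see \cite{PST}). We recall its proof.

\begin{lemma}\label{lem:dictionary}
A group $G$ lies in $\cS$ if and only if $\Cay(G,X)$ has finite circumference for some finite set $X$ of monoid generators.
\end{lemma}

\begin{proof}
Let $I$ be the set of nonempty words over $X$ that represent $1$ and have no nonempty proper factor representing $1$. These are the labels of the cycles through $1$, so the circumference is finite exactly when $I$ is finite. If $(X,R)$ is a weakly confluent special system presenting $G$, then each word of $I$ has a factor in $R$, so $I\subseteq R$.

Conversely, suppose that $I$ is finite. Every nonempty word representing $1$ has a factor in $I$, so $(X,I)$ rewrites it to the empty word. Each letter is a prefix of such a word, so the monoid presented by $(X,I)$ is a group. Its natural map onto $G$ has trivial kernel.
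\end{proof}

\begin{lemma}\label{lem:subgroup}
If $G$ is a finitely generated subgroup of a group in $\cS$, then there is a $G$-digraph of finite circumference.
\end{lemma}

\begin{proof}
Take a Cayley digraph of finite circumference for the larger group, and finitely many monoid generators of $G$. Choose a path from $1$ to each of these generators. The union of all $G$-translates of these paths is strongly connected and has finitely many $G$-orbits.
\end{proof}

The \emph{cycle graph} $C(D)$ of a digraph $D$ is the undirected graph on the cycles of $D$ in which two cycles are adjacent when they share a vertex. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan used it to find long cycles in finite vertex transitive digraphs. We need one of their lemmas. It involves only finitely many cycles at a time, so it also holds for infinite digraphs.

\begin{lemma}[{\cite[Lemma 2.8]{BHMSY}}]\label{lem:induced}
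An induced cycle of length $m\ge4$ in $C(D)$ forces the circumference of $D$ to be at least $m$.
\end{lemma}

For $G\in\cS$, the conclusion of the next lemma is known from the theory of context-free groups. The cycle graph gives it directly for all $G$-digraphs.

\begin{lemma}\label{lem:vfree}
If there is a $G$-digraph $D$ of finite circumference $\ell$, then $G$ is finitely generated and virtually free.
\end{lemma}

\begin{proof}
We may assume that $D$ has at least two vertices. Every arc lies on a cycle, so $C(D)$ is connected. Every vertex lies on only finitely many cycles, so $C(D)$ is locally finite and has finitely many $G$-orbits. The stabiliser of a cycle acts freely on its vertices and so is finite. By the \v{S}varc--Milnor lemma, $G$ is finitely generated and quasi-isometric to $C(D)$.

Let $r=\ell+2$, and let $z$ be a vertex on a geodesic from $x$ to $y$ in $C(D)$. We claim that every path from $x$ to $y$ contains a vertex at distance less than $r$ from $z$. Suppose not, and let $a$ and $b$ be the two vertices of the geodesic at distance $r-1$ from $z$. Then there is a path from $a$ to $b$ whose inner vertices are all at distance at least $r$ from $z$. Take a shortest such path. Its inner vertices have no neighbours among the vertices strictly between $a$ and $b$ on the geodesic, since those are within distance $r-2$ of $z$. So the two paths from $a$ to $b$ form an induced cycle of length at least $2r$, contrary to Lemma~\ref{lem:induced}.

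The claim is Manning's bottleneck property, which implies that $C(D)$ is quasi-isometric to a tree \cite[Theorem 4.6]{Manning}. A finitely generated group that is quasi-isometric to a tree is virtually free (see \cite{Antolin}).
\end{proof}

\subsection{Deleting a path from a symmetric digraph}\label{subs:deleting}

We need two facts on the connectivity of finite symmetric graphs. They belong to the theory of atoms developed by Watkins \cite{Watkins} and Hamidoune \cite{Hamidoune}, and we include the short proofs.

\begin{lemma}\label{lem:edge-transitive}
Let $\Gamma$ be a finite, connected, bipartite, edge transitive simple graph of minimum degree at least two. Then deleting both ends of any edge leaves a connected graph.
\end{lemma}

\begin{proof}
If this fails for one edge, then it fails for every edge. Choose an edge $uv$ and a component $A$ of $\Gamma-u-v$ with $|A|$ as small as possible. If $A$ were a single vertex, it would form a triangle with $u$ and $v$. So $A$ contains an edge $xy$. The graph $\Gamma-A$ is connected and avoids $x$ and $y$, so it lies in one component of $\Gamma-x-y$. Another component of $\Gamma-x-y$ therefore lies inside $A\setminus\{x,y\}$, contradicting the choice of $A$.
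\end{proof}

\begin{lemma}\label{lem:cutvertex}
Let $\Lambda$ be a finite, strongly connected, vertex transitive digraph with at least two vertices and without loops or parallel arcs. If deleting some vertex leaves a digraph that is not strongly connected, then $\Lambda$ is a directed cycle.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set, and let $N^+(A)$ be the set of out-neighbours of $A\subseteq V$ outside $A$. Call $A$ a \emph{sink} if $|N^+(A)|=1$ and $A\cup N^+(A)\ne V$. Define \emph{sources} in the same way using in-neighbours. By assumption there is a sink. After reversing all arcs if necessary, we can choose a sink $A$ of least size among all sinks and sources. Let $N^+(A)=\{v\}$. Then $V\setminus(A\cup\{v\})$ is a source, so $|V|\ge 2|A|+1$.

Let $A'$ be an image of $A$ under an automorphism, and suppose that $A\cap A'\neq\emptyset$. By submodularity,
\[
|N^+(A\cap A')|+|N^+(A\cup A')|\le |N^+(A)|+|N^+(A')|=2.
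\]
As $A\cup A'\ne V$, both terms on the left are positive. Hence $A\cap A'$ is a sink, and so $A'=A$.

Thus the images of $A$ partition $V$ into blocks. By transitivity, every vertex has exactly one out-neighbour outside its own block. By counting arcs and using transitivity again, every vertex has exactly one in-neighbour outside its own block. But every vertex of $A$ is an in-neighbour of $v$. So $|A|=1$, and all out-degrees equal one.
\end{proof}

A finite group is \emph{minimal non-cyclic} if it is not cyclic but all its proper subgroups are. By a theorem of Miller and Moreno \cite{MM}, such a group $F$ is $C_p\times C_p$, the quaternion group of order $8$, or a non-abelian semidirect product $C_q\rtimes C_{p^a}$, where $p$ and $q$ are primes with $p\mid q-1$. We use only the following consequence: if $p$ is the least prime dividing $|F|$, then every cyclic quotient of $F$ is a $p$-group.

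The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $F$ be a minimal non-cyclic group, and let $p$ be the least prime dividing $|F|$. Suppose that $F$ acts freely on a strongly connected digraph $D$, and that $Q$ is a path containing at most one vertex of each $F$-orbit. Then there is a vertex $w$ of $D-Q$ with the following property. In every $F$-orbit, at least $(1-\frac1p)|F|$ vertices can be reached from $w$ in $D-Q$, and at least $\frac1p|F|$ vertices can reach $w$ in $D-Q$.
\end{lemma}

\begin{proof}
Write $Q=q_0q_1\ldots q_m$, and let $U$ be the union of the orbits that meet $Q$. Each vertex of $U$ is $xq_i$ for a unique pair $(x,i)$ with $x\in F$, and it lies on $Q$ exactly when $x=1$.

It is enough to prove the two bounds for the orbits in $U$. Indeed, given $v\notin U$, take a path from some $u\in U$ to $v$ that meets $U$ only in $u$. If $xu$ can be reached from $w$ in $D-Q$, then so can $xv$, along the translate of this path by $x$. So the first bound for $Fu$ implies the first bound for $Fv$. The second bound is treated in the same way, using a path from $v$ to $U$.

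A \emph{link} is a path with both ends and no inner vertex in $U$. Fix $1\le i\le m$. A path from $q_i$ to $q_{i-1}$ splits into links, and one of them starts in an orbit $Fq_b$ and ends in an orbit $Fq_a$ with $a<i\le b$. After translating it, we have a link from $q_b$ to $h_iq_a$ for some $h_i\in F$. Let $H_i=\langle h_i\rangle$. For $x\in F$, follow $Q[q_a,q_b]$ and this link, translated in turn by $x,xh_i,xh_i^2,\ldots$. The result is a closed walk, which meets $U$ exactly in the vertices $yq_j$ with $y\in xH_i$ and $a\le j\le b$. If $x\notin H_i$, then it avoids $Q$. Hence:
\begin{equation}\label{eq:one}
\text{for $x\notin H_i$, the vertices $yq_{i-1}$ and $yq_i$ with $y\in xH_i$ lie in one strong component of $D-Q$.}
\end{equation}
Let $L_j=\langle h_1,\ldots,h_j\rangle$ for $0\le j\le m$. If $x\notin L_j$, then no element of $xL_j$ lies in any of $H_1,\ldots,H_j$. Repeated use of \eqref{eq:one} therefore gives:
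\begin{equation}\label{eq:two}
\text{for $x\notin L_j$, the vertices $yq_i$ with $y\in xL_j$ and $i\le j$ lie in one strong component of $D-Q$.}
\end{equation}

\medskip
\emph{Case 1: $L_m\ne F$.} Put $L=L_m$ and $n=|F:L|$, so that $n\ge p$. For a coset $xL$, let $B(xL)$ be the set of all $yq_i$ with $y\in xL$ and $0\le i\le m$. These sets partition $U$, and each contains $|F|/n$ vertices of every orbit in $U$. The path $Q$ lies in $B(L)$, and by \eqref{eq:two} each of the other sets lies in a strong component of $D-Q$.

Define a digraph $\Lambda$ on the left cosets of $L$, with an arc from $xL$ to $yL\ne xL$ whenever there is a link from $B(xL)$ to $B(yL)$. It is strongly connected, and $F$ acts transitively on its vertices. If there is a path from $xL$ to $yL$ in $\Lambda-L$, then every vertex of $B(xL)$ can reach every vertex of $B(yL)$ in $D-Q$.

If $\Lambda-L$ is strongly connected, then any $w\in U\setminus B(L)$ works, because $\frac{n-1}{n}\ge1-\frac1p\ge\frac1p$. Otherwise $\Lambda$ is a directed cycle by Lemma~\ref{lem:cutvertex}. Then $F$ has a cyclic quotient of order $n$, so $p$ divides $n$. Number the cosets $0,1,\ldots,n-1$ along the cycle, starting from $L$, and take $w$ in the set belonging to coset number $n/p$. In $\Lambda-L$, this coset reaches the $n-n/p$ cosets numbered $n/p,\ldots,n-1$, and it is reached from the $n/p$ cosets numbered $1,\ldots,n/p$. This gives both bounds.

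\medskip
\emph{Case 2: $L_m=F$.} Let $j$ be least with $L_j=F$, and put $C=L_{j-1}$, $H=H_j$ and $q=q_{j-1}$. The subgroups $C$ and $H$ generate $F$. Both are proper, the latter because it is cyclic, so neither contains the other. Let $\Gamma$ be the bipartite graph on the left cosets of $C$ and the left cosets of $H$, with an edge joining $xC$ and $xH$ for each $x\in F$. It is connected and edge transitive, and its degrees $|C:C\cap H|$ and $|H:C\cap H|$ are at least two. By Lemma~\ref{lem:edge-transitive}, it stays connected when the vertices $C$ and $H$ are deleted.

For every remaining coset $W$, the set $Wq$ lies in one strong component of $D-Q$, by \eqref{eq:one} or \eqref{eq:two}. Adjacent cosets intersect, so we get the same component $Y$ for all $W$. Let
\[
M_i=\{x\in F: xq_i\notin Y\}\qquad(0\le i\le m).
\]
We have just shown that $M_{j-1}\subseteq C\cap H$.

We claim that if one of $M_{i-1}$ and $M_i$ is contained in a proper subgroup of $F$, then so is the other. The argument is symmetric, so suppose that $M_{i-1}$ lies in a proper subgroup $E$. If $M_i\subseteq H_i$, then we are done, as $H_i$ is cyclic. Otherwise, consider any $x\in M_i\setminus H_i$. By \eqref{eq:one}, we have $xH_i\subseteq M_{i-1}\subseteq E$, so $x\in E$ and $H_i\subseteq E$. Therefore $M_i\subseteq E$, which proves the claim.

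It follows that every $M_i$ lies in a proper subgroup, so $|M_i|\le|F|/p$. Thus $Y$ contains at least $(1-\frac1p)|F|\ge\frac1p|F|$ vertices of every orbit in $U$, and any $w\in Y$ works.
\end{proof}

\subsection{Closing a long cycle}\label{subs:closing}

The two proportions in Lemma~\ref{lem:key} add up to one. This is exactly what we need in order to move from one edge stabiliser to the next.

\begin{lemma}\label{lem:long}
Let $G$ be the fundamental group of a reduced finite graph of finite groups in which some edge group is not cyclic. Then every $G$-digraph has infinite circumference.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree, let $e$ be an edge of $T$ with non-cyclic stabiliser, and let $t_0$ be an end of $e$. Fix a minimal non-cyclic subgroup $F$ of $G_e$, and let $p$ be the least prime dividing $|F|$. The edges in the orbit of $e$ form a forest. Let $T_0$ be its component containing $e$. The tree $T_0$ has no leaves. This is clear if $e$ lies over a loop, and otherwise it holds because the graph of groups is reduced. Moreover, every edge of $T_0$ has an end in the orbit of $t_0$. Hence, for every $N\geq 1$, the set
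\[
A_N=\{g\in G: gt_0\in T_0\text{ and }d_T(t_0,gt_0)\ge N\}
\]
is nonempty.

Let $D$ be a $G$-digraph, and let $\ell\ge 1$. We will find a cycle of length greater than $\ell$. Fix a vertex $x$ of $D$ and a finite strongly connected subdigraph $S$ containing the finite set $G_{t_0}x$. Let $s$ be the number of vertices of $S$. Since $D$ is locally finite and the action is free, only finitely many $g\in G$ satisfy $d(x,gx)<2s+\ell$. Choose $N$ so large that none of them lies in $A_N$. Now choose $g\in A_N$ with $d(x,gx)$ as small as possible, and let $Q$ be a shortest path from $x$ to $gx$. Let $t_0,t_1,\ldots,t_m=gt_0$ be the path in $T_0$ from $t_0$ to $gt_0$, and write $e_i=t_{i-1}t_i$.

We first show that $Q$ meets each $G_{e_i}$-orbit at most once. Suppose that $Q$ passes through $y$ and later through $fy$, where $f\in G_{e_i}$. Then $Q[x,y]$ followed by $f^{-1}Q[fy,gx]$ is a walk from $x$ to $f^{-1}gx$ that is shorter than $Q$. The element $f$ fixes $e_i$, so it preserves $T_0$ and each of the two sides of $e_i$. Thus $f^{-1}gt_0$ lies in $T_0$, on the opposite side of $e_i$ from $t_0$, and at the same distance from $e_i$ as $gt_0$. This means that $f^{-1}g\in A_N$, contradicting the choice of $g$.

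Each $e_i$ is a translate of $e$, so $G_{e_i}$ contains a conjugate $F_i$ of $F$. Apply Lemma~\ref{lem:key} to $F_i$ and $Q$, and let $w_i$ be the vertex it provides. For $1\le i<m$, the finite group $K=G_{t_i}$ contains both $F_i$ and $F_{i+1}$. So the orbit $Kx$ is a union of $F_i$-orbits, and also a union of $F_{i+1}$-orbits. In $D-Q$, at least $(1-\frac1p)|K|$ of its vertices can be reached from $w_{i+1}$, and at least $\frac1p|K|$ can reach $w_i$. Neither set contains $x$, which lies on $Q$. Since $|Kx|=|K|$, the two sets intersect, and so $w_{i+1}$ can reach $w_i$ in $D-Q$.

Consequently, $w_m$ can reach $w_1$. Furthermore, $w_1$ can reach some vertex of $F_1x\subseteq G_{t_0}x$, and $w_m$ can be reached from some vertex of $F_m\,gx\subseteq gG_{t_0}x$. So $D-Q$ contains a path from $gS$ to $S$. The subdigraphs $S$ and $gS$ are disjoint, since $d(x,gx)\ge2s$. Let $P$ be a shortest path in $D-Q$ from $gS$ to $S$, say from $a$ to $b$. It meets $gS\cup S$ only in its ends.

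In $gS$ there is a path from a vertex $a'$ of $Q$ to $a$ that meets $Q$ only in $a'$. In $S$ there is a path from $b$ to a vertex $b'$ of $Q$ that meets $Q$ only in $b'$. We have $d(x,b')<s$ and $d(a',gx)<s$. As $Q$ is a shortest path of length at least $2s+\ell$, the vertex $b'$ comes before $a'$ on $Q$, and $Q[b',a']$ has length greater than $\ell$. Together with $P$ and the two paths just chosen, it forms a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Lemma~\ref{lem:subgroup} gives a $G$-digraph of finite circumference. By Lemma~\ref{lem:vfree}, the group $G$ is virtually free. By Lemma~\ref{lem:long}, no reduced decomposition of $G$ has a non-cyclic edge group.
\end{proof}

\section{Short cycles from cyclic edge groups}\label{sec:sufficient}

We now prove Theorem~\ref{thm:sufficient}. We replace each edge of the Bass--Serre tree by a finite digraph that admits a free action of the edge group and can be crossed in either direction, but not in both directions at once.

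\begin{definition}
For $n,h\ge1$, the \emph{twisted cylinder} $Z(n,h)$ has vertex set $(\Z/n\Z)\times\{0,\ldots,h\}$ and arcs
\[
(i,j-1)\to(i,j)\qquad\text{and}\qquad(i,j)\to(i+1,j-1)\qquad(i\in\Z/n\Z,\ 1\le j\le h).
\]
The second coordinate of a vertex is its \emph{level}.
\end{definition}

Any two consecutive levels span a cycle of length $2n$, so $Z(n,h)$ is strongly connected. The two-way infinite version is a Cayley digraph of $\Z\times C_n$, so the next lemma can be seen as a finite form of the result of \cite{PST} that this group lies in $\cS$. An infinite example of this kind with circumference four also appears in \cite[Section 4]{BHMSY}.

\begin{lemma}\label{lem:cylinder}
Suppose that $h\ge n-1$. In $Z(n,h)$, every path from level $0$ to level $h$ meets every path from level $h$ to level $0$.
\end{lemma}

\begin{proof}
Give the vertex $(i,j)$ the \emph{time} $2i+j\pmod{2n}$. A vertex is determined by its time and its level, and these have the same parity. Every arc increases the time by one and changes the level by one. Lifting times to integers, we can describe the first path by a level function $\alpha$ on an integer interval $[s,s']$, with $\alpha(s)=0$ and $\alpha(s')=h$. Similarly, we describe the second path by a function $\beta$ on $[u,u']$, with $\beta(u)=h$ and $\beta(u')=0$. We are free to shift $[u,u']$ by any multiple of $2n$.

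Some shift makes the two intervals intersect. Otherwise we could arrange that $s'<u$ and $u'<s+2n$. Since $s'\equiv u$ and $u'\equiv s\pmod 2$, this would give
\[
2n=(s'-s)+(u-s')+(u'-u)+(s+2n-u')\ge h+2+h+2\ge2n+2.
\]

At the first common point of the intervals we have $\alpha=0$ or $\beta=h$, so $\alpha\le\beta$. At the last one we have $\alpha=h$ or $\beta=0$, so $\alpha\ge\beta$. The difference $\alpha-\beta$ is even and changes by at most two in each step, so it vanishes somewhere. This gives a common vertex.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $G$ be the fundamental group of a finite graph of finite groups with vertex set $V$, edge set $E$ and cyclic edge groups. For $e\in E$, let $h_e=\max\{|G_e|-1,1\}$. Then there is a $G$-digraph of finite circumference with $|V|+\sum_{e\in E}(h_e-1)$ vertex orbits.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree, and choose representatives in $T$ for the elements of $V$ and $E$. For each representative vertex $t$, take the free orbit $G\times\{t\}$, and put $(g,t)$ in the \emph{bag} of the vertex $gt$ of $T$. The bags are finite. Join any two vertices in the same bag by arcs in both directions.

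Now let $e$ be a representative edge. Write $G_e=\langle c\rangle$, $n=|G_e|$ and $h=h_e$. Choose $y_0$ in the bag of one end of $e$ and $y_h$ in the bag of the other. Add $h-1$ new free orbits, with representatives $y_1,\ldots,y_{h-1}$, and add all $G$-translates of the arcs
\[
y_{j-1}\to y_j\qquad\text{and}\qquad y_j\to cy_{j-1}\qquad(1\le j\le h).
\]
The $G_e$-translates of these arcs form a copy $Z_e$ of $Z(n,h)$, whose levels $0$ and $h$ lie in the bags at the two ends of $e$. Setting $Z_{ge}=gZ_e$ gives such a cylinder for every edge of $T$. The resulting digraph $D$ is a $G$-digraph with the stated number of orbits.

Place each vertex of $D$ at a point of $T$, as follows. A vertex in the bag of $t$ is placed at $t$, and a vertex on an inner level of $Z_e$ is placed at the midpoint of $e$. Suppose that a cycle contains two vertices $y$ and $z$ placed at distance at least three from each other. The segment of $T$ between them contains some edge $e$, with both its ends, in its interior. So $y$ and $z$ lie outside $Z_e$, on opposite sides of it. The cycle consists of a path from $y$ to $z$ and a path from $z$ to $y$, and these share no other vertices. One of them contains a path in $Z_e$ from level $0$ to level $h$, and the other contains a path in $Z_e$ from level $h$ to level $0$. This contradicts Lemma~\ref{lem:cylinder}.

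Hence every cycle is placed inside a ball of radius three in $T$. The number of vertices of $D$ placed in such a ball is bounded, so $D$ has finite circumference.
\end{proof}

It remains to merge the orbits into one. We use the standard device of paying for each extra orbit with a free generator. Free factors play a similar part in the theory of complete rewriting systems, see for example \cite{GL}.

\begin{lemma}\label{lem:merge}
If there is a $G$-digraph $D$ of finite circumference with at most $k+1$ vertex orbits, then $G*\Z^{*k}\in\cS$.
\end{lemma}

\begin{proof}
We can add an orbit by attaching a pendant cycle of length two to every vertex of some orbit. So we may assume that there are exactly $k+1$ orbits, with representatives $v_0,\ldots,v_k$. Let $G'=G*\Z^{*k}$, let $y_1,\ldots,y_k$ be a basis of the second factor, and put $y_0=1$. Identify each vertex $gv_i$ of $D$ with the element $gy_i$ of $G'$. Each orbit of arcs of $D$ contains a unique arc of the form $v_i\to gv_j$, and for this orbit we introduce a letter representing $y_i^{-1}gy_j$. Let $X$ be the finite set of these letters, and let $D'$ be the digraph on $G'$ with an arc $z\to zx$ for all $z\in G'$ and $x\in X$.

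The arc $z\to zy_i^{-1}gy_j$ is the translate of $v_i\to gv_j$ by $zy_i^{-1}$. So $D'$ is the union of the copies $g'D$ of $D$, one for each coset $g'G$ in $G'$. A vertex $z$ lies in the copies belonging to the cosets $zy_i^{-1}G$ for $0\le i\le k$, and in no others. The incidence graph between vertices and copies is thus the Bass--Serre tree of $G'$, viewed as a graph of groups with two vertex groups $1$ and $G$ joined by $k+1$ edges.

Since this incidence graph is connected, $D'$ is strongly connected, so $X$ generates $G'$ as a monoid and $D'=\Cay(G',X)$. Since it is a tree, every cycle of $D'$ lies in a single copy of $D$. Now apply Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
The underlying graph is connected, so $|V|\le|E|+1$. The $G$-digraph from Lemma~\ref{lem:construction} therefore has at most $1+\sum_e h_e\le1+\sum_e|G_e|\le k+1$ vertex orbits, and Lemma~\ref{lem:merge} applies.
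\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:subgroup} shows that (i) implies (iii), Lemmas~\ref{lem:vfree} and~\ref{lem:long} show that (iii) implies (iv), and Theorem~\ref{thm:sufficient} shows that (iv) implies (ii). Clearly (ii) implies (i).

Assume (iv), and let $F$ be a non-cyclic finite subgroup. It fixes a vertex $t$ of the Bass--Serre tree but no edge, so $t$ is its only fixed vertex. Hence the normaliser of $F$, and every finite subgroup containing $F$, lies in the finite group $G_t$. This proves (v).

Finally, assume (v), take a reduced decomposition of $G$, and suppose that an edge $e=tt'$ of its tree has a non-cyclic stabiliser. If $G_e$ is proper in both $G_t$ and $G_{t'}$, then these groups generate the infinite group $G_t*_{G_e}G_{t'}$. So $G_e$ lies in two different maximal finite subgroups, contrary to (v). Otherwise $e$ lies over a loop, so $t'=gt$ for some $g\in G$. Comparing orders gives $G_t=G_e=G_{t'}$, and so $g$ normalises $G_e$. As $g$ moves a vertex by an odd distance, it fixes no vertex and has infinite order. This again contradicts (v), and (iv) follows.
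\end{proof}

We finish by checking the two examples from the introduction. The group $C_3\rtimes\Z$ has a decomposition with one vertex and one loop, both with group $C_3$. Lemma~\ref{lem:construction} gives two orbits, so $(C_3\rtimes\Z)*\Z\in\cS$.

Next, let $K$ be any finite group with an involution, and let $G=K*_{C_2}\langle s\rangle$, where $s$ has order four. Take $X=(K\setminus\{1\})\cup\{s\}$. Then $\Cay(G,X)$ consists of complete digraphs on the cosets of $K$, joined in the pattern of a tree by cycles of length four on the cosets of $\langle s\rangle$. Each of these cycles is a copy of $Z(2,1)$, with its two levels in two different cosets of $K$. The argument of Lemma~\ref{lem:construction} shows that the circumference is finite, so $G\in\cS$. The case $K=C_6$ gives $\mathrm{SL}_2(\Z)\in\cS$.

\section{Concluding remarks}

We have shown that, up to a free factor, the groups presented by finite special weakly confluent rewriting systems are the fundamental groups of finite graphs of finite groups with cyclic edge groups. What remains is the rank of that factor. For such a group $G$, let $k(G)$ be the least $k$ with $G*\Z^{*k}\in\cS$. We have seen that $k(\mathrm{SL}_2(\Z))=0$ and $k(C_3\rtimes\Z)=1$, and that $k(G)$ is at most the sum of the orders of the edge groups. A cylinder of circumference $2n$ needs about $n$ levels to force a collision, and we pay for each level with a generator. We expect that a cost of this kind is unavoidable.

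\begin{conj}
The function $k(G)$ is unbounded, even on the groups $C_n\rtimes\Z$ in which a generator of $\Z$ acts by inversion.
\end{conj}

By Corollary~\ref{cor:main}, the finiteness of $k(G)$ can be read off from any reduced decomposition of $G$. We do not know whether the same is true of its value.

\begin{qn}
Is there an algorithm that computes $k(G)$ from a finite graph of finite groups with cyclic edge groups, or at least decides whether $k(G)=0$?
\end{qn}

\end{document}
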